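\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Aa}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\safe}{\operatorname{safe}}

\title{Star height via cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boja\'nczyk decided limitedness of cost automata, and hence star height, by a reduction to Gale-Stewart games with $\omega$-regular winning conditions. This paper gives a short proof, from first principles, that limitedness is decidable and reduces to such games. The proof uses neither the B\"uchi-Landweber theorem, nor factorisation forests, nor Green's relations. Its main tool is that a surjection from a finite set onto itself is injective.
\end{abstract}

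\maketitle

How deeply must stars be nested in a regular expression, without complementation, for a given regular language? The least possible depth is called the star height of the language. For example, $(a^*b)^*$ has two nested stars, but the equivalent expression $\eps+(a+b)^*b$ has only one. Eggan~\cite{Eggan} asked if star height can be computed, and Hashiguchi~\cite{Hashiguchi} showed that it can. Kirsten~\cite{Kirsten} split the problem into an easy reduction and a hard question about automata with counters, called limitedness.

There are two established approaches to limitedness. The algebraic one goes back to Leung~\cite{Leung88,Leung91}, and was developed in~\cite{Simon,Kirsten,AKY,Colcombet,Torunczyk}. Its algorithm is simple: close a finite set of matrices under multiplication and an operation called stabilisation. The difficulty lies in the correctness proofs, which use the ideal structure of finite semigroups, factorisation forests, or topology. The second approach, due to Boja\'nczyk~\cite{Bojanczyk} and developed in~\cite{ColcombetFijalkow}, is a reduction to games. It is shorter, because it can call on the finite memory strategies of B\"uchi and Landweber~\cite{BuchiLandweber}. The usual proof of their theorem needs both determinisation of B\"uchi automata and positional determinacy of parity games.

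This paper shows that none of these tools is needed. We prove the algebraic algorithm correct by an induction on a finite semigroup $S$, with two cases. If $xS\neq S$ for some generator $x$, we pass to the smaller semigroup $xS$. Otherwise all generators can be cancelled on the left, and this lets us write down a run with small counter values in one formula. The argument does not need the counters to be nested. For nested counters it gives an exponential time algorithm, as in~\cite{Bojanczyk}; it does not give Kirsten's polynomial space bound.

Several ingredients are borrowed. The criterion for limitedness (Proposition~\ref{prop:criterion}) and its easy implication are, up to presentation, due to Leung for one counter without resets, to Kirsten for nested counters, and to Abdulla, Krcal and Yi~\cite{AKY} in general. The induction scheme, which is in the Krohn-Rhodes tradition, follows Wilke~\cite{Wilke}. Place and Zeitoun~\cite{PlaceZeitoun} use it for the correctness of another saturation algorithm, and Gastin and Krishna~\cite{GastinKrishna} use it for factorisation forests. What is new, to my knowledge, is that the scheme applies directly to limitedness, with the cancellation argument of Lemma~\ref{lem:cancel} as its only base case. That lemma takes the place of the analysis of $\mathcal J$-classes in the earlier algebraic proofs.

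Section~\ref{sec:reduction} recalls why star height reduces to limitedness, and Section~\ref{sec:limitedness} proves the main theorem. Section~\ref{sec:supplement} is a supplement, on which nothing else depends: it recovers the correctness of the particular game used in~\cite{Bojanczyk}.

\section{From star height to limitedness of cost automata}
\label{sec:reduction}

\subsection*{Cost automata and limitedness}
A \emph{cost automaton} is a nondeterministic finite automaton over an alphabet $\Sigma$, possibly with $\eps$-transitions, together with counters $0,\ldots,d-1$. On each counter, a transition does an increment, a reset, or nothing.\footnote{If a transition could both increment and reset a counter, dropping such increments would change values by at most two, which does not affect limitedness.} The automaton is \emph{hierarchical} if a transition that increments or resets a counter also resets all lower counters. The automata of~\cite{Bojanczyk} are the hierarchical ones without $\eps$-transitions.

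A \emph{path} is a sequence of consecutive transitions; each state has an empty path. A \emph{run} is a path from an initial state, and it is \emph{accepting} if it ends in a final state. The \emph{value} of a path is the largest number reached by any counter along it, when all counters start at zero. An infix of a path has no larger value than the path, and the value of a concatenation is at most the sum of the values of its parts.

The automaton is \emph{limited} over a language $L$ if, for some $m$, all words of $L$ have accepting runs of value at most $m$. The \emph{limitedness problem} asks if this holds for a given automaton and a given regular language.

\begin{exa}\label{exa:running}
Take one state $q$, both initial and final, and one counter, which is incremented by $a$ and reset by $b$. This automaton is limited over $(aab)^*$, but not over $a^*$.
\end{exa}

\begin{thm}[Kirsten~\cite{Kirsten}]\label{thm:reduction}
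Deciding if a regular language has star height at most $h$ reduces to limitedness of hierarchical cost automata.
\end{thm}

\begin{proof}
We give a version of Kirsten's argument. Fix a complete deterministic automaton for the language $L$, with states $P$, initial state $p_0$ and final states $F$. For $X\subseteq P$ and a language $K$, write $XK$ for the set of states reached from $X$ by words of $K$. For $X,Y\subseteq P$, define a language $E_h^m(X,Y)$ by induction on $h$. It is the union of all concatenations $K_1\cdots K_j$, with $0\le j\le m$, for which there are $Z_0,\ldots,Z_j\subseteq P$ such that $Z_0=X$, $Z_j\subseteq Y$, and each $i\in\{1,\ldots,j\}$ satisfies one of:
\begin{itemize}
\item $K_i$ is a single letter and $Z_{i-1}K_i\subseteq Z_i$;
\item $h\geq 1$, $Z_{i-1}\subseteq Z_i$ and $K_i=E_{h-1}^m(Z_i,Z_i)^*$.
\end{itemize}
By induction, this language grows with $m$, has star height at most $h$, and satisfies $XE_h^m(X,Y)\subseteq Y$.

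Conversely, if $K$ has star height at most $h$ and $XK\subseteq Y$, then $K\subseteq E_h^m(X,Y)$ for large $m$. Indeed, by distributivity $K$ is a finite union of concatenations $K_1\cdots K_j$ of letters and of languages $H^*$, with $H$ of star height below $h$. For each concatenation put $Z_i=XK_1\cdots K_i$. If $K_i=H^*$, then $Z_{i-1}\subseteq Z_i$ and $Z_iH\subseteq Z_i$, so by induction $H\subseteq E_{h-1}^m(Z_i,Z_i)$ for large $m$. Therefore
\[
L\text{ has star height at most }h
\quad\iff\quad
L\subseteq E_h^m(\{p_0\},F)\text{ for some }m.
\]

It remains to build an automaton $\Aa_h(X,Y)$, with counters $0,\ldots,h$, whose accepting runs of value at most $m$ read exactly the words of $E_h^m(X,Y)$, for every $m$. Its \emph{main} states are the subsets of $P$. The initial state is $X$, and the final states are the subsets of $Y$. Whenever $Za\subseteq Z'$, there is an $a$-transition from $Z$ to $Z'$ which increments counter $h$. If $h\geq1$, then for each $Z'$ we add a copy of $\Aa_{h-1}(Z',Z')$, and $\eps$-transitions
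\begin{itemize}
\item from each main state $Z\subseteq Z'$ to the initial state of the copy, incrementing counter $h$;
\item from each final state of the copy, both to the initial state of the copy and to the main state $Z'$.
\end{itemize}
All transitions not inherited from a copy reset the counters below $h$. Counter $h$ thus counts the factors $K_i$. A visit to a copy consists of one or more accepting runs of it, each started with its counters at zero. With value at most $m$, the visits read exactly $E_{h-1}^m(Z',Z')^+$. This equals $E_{h-1}^m(Z',Z')^*$, since $\eps\in E_{h-1}^m(Z',Z')$.
\end{proof}

\section{Limitedness is decidable}
\label{sec:limitedness}

\subsection*{Games and the main theorem}
In a \emph{Gale-Stewart game}, players A and B take turns choosing letters from finite alphabets, forever, with A going first. Player B wins if the resulting $\omega$-word belongs to a given set, the winning condition. A \emph{safety} condition says that a given deterministic finite automaton never enters a designated state. Such a condition is $\omega$-regular.

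\begin{thm}\label{thm:main}
Limitedness of cost automata is decidable, and it reduces to finding the winner of a Gale-Stewart game with an $\omega$-regular winning condition, in fact a safety condition. For hierarchical automata, both the algorithm and the reduction take exponential time.
\end{thm}

With Theorem~\ref{thm:reduction}, it follows that star height is computable.

Fix a cost automaton $\Aa$ and a regular language $L$. Add to $\Aa$, as a disjoint component without counter operations, a deterministic automaton for the complement of $L$. The new automaton is limited over $\Sigma^*$ if and only if the old one is limited over $L$. So we assume $L=\Sigma^*$.

\subsection*{Profiles}
The \emph{summary} of a path from $p$ to $q$ is the triple $(p,\alpha,q)$, where the \emph{effect} $\alpha$ maps a counter to $2$ if the path resets it, to $1$ if the path increments it but never resets it, and to $0$ otherwise. Concatenation of paths corresponds to the associative partial product
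\[
(p,\alpha,q)\,(q,\alpha',q')=(p,\max(\alpha,\alpha'),q'),
\]
with the maximum taken pointwise. A \emph{safe loop} is a triple $(q,\alpha,q)$ where $\alpha$ never takes the value $1$.

A \emph{profile} is a set of triples $(p,\alpha,q)$. It is \emph{accepting} if it contains one with $p$ initial and $q$ final. Profiles form a finite semigroup, in which $xy$ is the set of all defined products of an element of $x$ with an element of $y$. This product is monotone under inclusion. Let $[w]_k$ be the set of summaries of paths that read $w$ and have value at most $k$. Cutting and concatenating paths gives
\begin{equation}\label{eq:cut}
[uv]_k\ \subseteq\ [u]_k[v]_k\ \subseteq\ [uv]_{2k}.
\end{equation}
For $a\in\Sigma\cup\{\eps\}$, let $[a]$ be the set of summaries of all paths reading $a$. It is computable by graph search. Being finite, it equals $[a]_k$ for large $k$.

If $e$ is an idempotent profile, i.e.~$ee=e$, its \emph{stabilisation} is
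\[
e^\sharp=e\cdot\safe(e)\cdot e,
\]
where $\safe(e)$ is the set of safe loops in $e$. Note that $e^\sharp=ee^\sharp$. A set of profiles is \emph{closed} if it is closed under products and under stabilisation of its idempotents. Let $S_\Aa$ be the least closed set that contains $[a]$ for all $a\in\Sigma\cup\{\eps\}$.

\begin{exa}
In Example~\ref{exa:running}, both $[a]=\{(q,1,q)\}$ and $[b]=\{(q,2,q)\}$ are idempotent. We have $[b]^\sharp=[b]$, while $[a]^\sharp$ is empty and hence not accepting.
\end{exa}

\begin{prop}\label{prop:criterion}
These two conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Aa$ is limited over $\Sigma^*$;
\item[(b)] every profile in $S_\Aa$ is accepting.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the proposition]
The finite set $S_\Aa$ can be computed by saturation, so (b) is decidable.

In the game, A tries to derive a profile that is not accepting, and B checks the derivation. The letters of A are the formal expressions $[a]$, $y\cdot z$ and $e^\sharp$, for $a\in\Sigma\cup\{\eps\}$ and profiles $y,z,e$ with $e$ idempotent. Player B answers ``left'' or ``right'', which selects $y$ or $z$ in $y\cdot z$; either answer selects $e$ in $e^\sharp$. The first expression must evaluate to a profile that is not accepting, and each later one to the profile just selected. Player A wins if and only if he reaches an expression $[a]$ while obeying these rules. For B this is a safety condition, checked by remembering the last round. If $S_\Aa$ has a profile that is not accepting, then A wins by following a finite derivation of it. Otherwise, A must start outside $S_\Aa$. An expression whose value is outside $S_\Aa$ is not of the form $[a]$, and has an argument outside $S_\Aa$. Player B wins by always selecting such an argument. So B wins exactly when (b) holds.

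For the complexity, suppose that the original automaton is hierarchical with $n$ states, and that $L$ was given by a nondeterministic automaton with $\ell$ states. The effects of paths lie in a chain of size $2d+1$. On the added component, obtained by the subset construction, we only need profiles that describe the transition function of a word. There are at most $2^{\ell^2}$ of these, they are closed under products, and stabilisation fixes the idempotent ones. So the algorithm and the game can both be restricted to a closed set of at most $2^{(2d+1)n^2+\ell^2}$ profiles.
\end{proof}

We now prove the two implications of Proposition~\ref{prop:criterion}.

\subsection*{From (a) to (b)}
This is a pumping argument. Let $m$ be a bound witnessing (a), so that $[w]_m$ is accepting for every word $w$. It suffices to show that $S_\Aa$ is included in
\[
T=\{x : [w]_m\subseteq x\text{ for some word }w\}.
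\]
The set $T$ contains each $[a]$, and is closed under products by~\eqref{eq:cut}. Let $e$ be idempotent, with $[u]_m\subseteq e$. We claim that $[u^N]_m\subseteq e^\sharp$ for $N=|Q|(m+1)^d+2$, where $Q$ is the set of states.

Cut a path of value at most $m$ over $u^N$ into $N$ pieces, each reading $u$. Two of the $N-1$ cut points have the same state and the same counter values. They split the path into three parts. Each part consists of one or more pieces, so its summary is in $e$. The summary of the middle part is a safe loop, because a counter that is incremented and not reset would have grown. So the summary of the path is in $e^\sharp$. Hence $T$ is closed.

\subsection*{From (b) to (a)}
Say that a set $X$ of profiles \emph{covers} a language $K$ if there is a number $k$ such that
\[
\text{for every $w\in K$ there is some $x\in X$ with $x\subseteq[w]_k$.}
\]
If $X$ covers $K$ and $Y$ covers $K'$, then $X\cup Y$ covers $K\cup K'$, and by~\eqref{eq:cut} the set $XY$ of products covers $KK'$.

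The set $S_\Aa$ covers $\Sigma\cup\{\eps\}$. By Lemma~\ref{lem:plus} below, it also covers $(\Sigma\cup\{\eps\})^+=\Sigma^*$. Under (b), this gives a number $k$ such that every $[w]_k$ is accepting, which is (a). We begin with the base case of that lemma.

\begin{lem}\label{lem:cancel}
Let $S$ be closed. Suppose that $x_0,\ldots,x_r\in S$ and words $u_0,\ldots,u_r$ satisfy $x_iS=S$ and $x_i\subseteq[u_i]_k$ for all $i$. Then $x\subseteq[u_0\cdots u_r]_{2k}$ for some $x\in S$.
\end{lem}

\begin{proof}
For $r=0$ take $x=x_0$, so assume $r\geq1$. Since $S$ is finite, left multiplication by any $x_i$ is a bijection of $S$. Choose $e\in S$ with $x_0e=x_0$. Cancelling $x_0$ in $x_0ey=x_0y$ shows that $ey=y$ for all $y\in S$. In particular, $e$ is idempotent.

Put $y_0=e$ and $y_i=y_{i-1}x_i$. Left multiplication by $y_i$ is also a bijection of $S$, so there is $z_i\in S$ with $y_iz_i=e$. Cancelling $y_{i-1}$ in $y_{i-1}(z_{i-1}ey_i)=y_i=y_{i-1}x_i$ gives
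\begin{equation}\label{eq:cancel}
z_{i-1}\,e\,y_i=x_i\qquad\text{for }1\le i\le r.
\end{equation}

We show that the lemma holds for
\[
x=x_0\,e^\sharp\,y_r=x_0\cdot\safe(e)\cdot y_r .
\]
Take an element $\sigma\lambda\tau$ of $x$, with $\sigma\in x_0$, $\lambda\in\safe(e)$ and $\tau\in y_r$. For each $i<r$ we have $\lambda\in e=y_iz_i$, so $\lambda=\beta_i\gamma_i$ for some $\beta_i\in y_i$ and $\gamma_i\in z_i$. Since $\lambda\lambda=\lambda$,
\[
\sigma\lambda\tau=
(\sigma\beta_0)\,(\gamma_0\lambda\beta_1)\cdots(\gamma_{r-2}\lambda\beta_{r-1})\,(\gamma_{r-1}\lambda\tau).
\]
Number the brackets $0,\ldots,r$. Bracket $0$ belongs to $x_0e=x_0$, and bracket $i\geq 1$ belongs to $x_i$ by~\eqref{eq:cancel}. So bracket $i$ is the summary of a path $\pi_i$ that reads $u_i$ and has value at most $k$. Then $\pi=\pi_0\cdots\pi_r$ is a path over $u_0\cdots u_r$ with summary $\sigma\lambda\tau$.

It remains to bound the value of $\pi$. All $\beta_i$ and $\gamma_i$ are factors of $\lambda$, so their effects are pointwise at most that of $\lambda$. Hence each of $\pi_1,\ldots,\pi_{r-1}$ has exactly the effect of $\lambda$. As $\lambda$ is safe, a given counter is either untouched by all of these paths, or reset by all of them. In both cases, a stretch of $\pi$ without a reset of this counter takes its increments from at most two of the paths $\pi_i$. So $\pi$ has value at most $2k$.
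\end{proof}

\begin{lem}\label{lem:plus}
If $S$ is closed and $X\subseteq S$ covers $K$, then $S$ covers $K^+$.
\end{lem}

\begin{proof}
We use induction on $(|S|,|X|)$, ordered lexicographically. If $xS=S$ for all $x\in X$, apply Lemma~\ref{lem:cancel}. Otherwise, choose $x\in X$ with $xS\subsetneq S$. The set $xS$ is closed: it is closed under products, and for an idempotent $e\in xS$ we have $e^\sharp=ee^\sharp\in xS$.

Write $K=K_1\cup K_2$, where $\{x\}$ covers $K_1$ and $X\setminus\{x\}$ covers $K_2$. By induction, $S$ covers $K_2^+$. Therefore $H=K_1K_2^*$ is covered by $\{x\}\cup xS$, and $HH$ is covered by $xS$. By induction, now for the smaller closed set $xS$, the language $(HH)^+$ is covered by $xS$. The languages covered by $S$ are closed under finite union and concatenation, so they include
\[
H^+=H\cup(HH)^+\cup(HH)^+H
\qquad\text{and}\qquad
K^+=K_2^+\cup H^+\cup K_2^+H^+. \qedhere
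\]
\end{proof}

Proposition~\ref{prop:criterion} and Theorem~\ref{thm:main} are now proved.

\section{Supplement: the limitedness game}
\label{sec:supplement}

The reduction in~\cite{Bojanczyk} uses a different game from the one above. We show that its correctness, too, can be proved without the B\"uchi-Landweber theorem. Let $\Aa$ be hierarchical and without $\eps$-transitions. In round $i$ of the \emph{limitedness game}, A picks a letter $a_i$, and B picks a set $\delta_i$ of transitions that read $a_i$. A run is \emph{allowed} if its $i$-th transition is in $\delta_i$ for each $i$. Player B wins with a finite bound $m$ if every prefix of $a_1a_2\cdots$ that is in $L$ has an allowed accepting run, and all allowed runs have value at most $m$. With bound $\infty$, the second requirement is instead that no allowed infinite run is \emph{bad}, where a bad run increments some counter infinitely often and resets it finitely often.

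We may again assume $L=\Sigma^*$. The extra component does not change the winner, since B can add its transitions to her sets or remove them.

\begin{prop}
Conditions (a) and (b) are also equivalent to each of:
\begin{enumerate}
\item[(c)] B wins the limitedness game with some finite bound;
\item[(d)] B wins the limitedness game with bound $\infty$.
\end{enumerate}
\end{prop}

Clearly (c) implies (d). Two more implications close the cycle.

\subsection*{From (a) to (c)}
This is the scoring argument of~\cite{ColcombetLoding,Bojanczyk}. Let $m\geq1$ witness (a), and put $b=m+1$. An empty run has score $0$. A transition whose highest affected counter is $i$ changes the score $s$ to
\[
b^i\bigl(\lfloor s/b^i\rfloor+1\bigr)\ \text{ if it increments $i$,}
\qquad
b^{i+1}\lfloor s/b^{i+1}\rfloor\ \text{ if it resets $i$.}
\]
Other transitions keep the score. These maps are nondecreasing, and they preserve the condition $s\geq b^d$. Call a run \emph{cheap} if its score is below $b^d$; then its prefixes are cheap as well. A run of value at most $m$ is cheap, since the base $b$ digits of its score are the counter values. A cheap run has value below $b^d$: on a stretch without a reset of counter $i$, the number $\lfloor s/b^i\rfloor$ never decreases, and it grows with each increment of $i$.

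For each state reachable by a cheap run over the letters played so far, B maintains one run of least score ending there. Since the maps are nondecreasing, she can choose it to extend a run maintained in the previous round. She plays the last transitions of these runs. At most one of them enters each state, so the allowed finite runs are exactly the maintained ones. Hence she wins with bound $b^d$.

\subsection*{From (d) to (b)}
We may assume that B plays only transitions that extend some allowed run, since deleting the others does not change the allowed runs. Say that A \emph{forces} a profile $x$ if, after any finite history, he can play so that one of two things happens. Either he stops after finitely many rounds, and all paths through the sets played in these rounds have their summaries in $x$; or he never stops, and some allowed run is bad.

He forces each $[a]$ by playing $a$, and he forces $xy$ by forcing $x$ and then $y$. Suppose that he forces an idempotent $e$. To force $e^\sharp$, he forces $e$ repeatedly, in phases, and stops once all paths through the completed phases have their summaries in $e^\sharp$. If some phase never ends, there is a bad allowed run. Suppose that there are infinitely many phases. For each $N$, some path through the first $N+1$ phases has its summary outside $e^\sharp$. No part of it between the ends of two of the first $N$ phases has a safe loop as its summary. By K\"onig's lemma, some path through all the phases has no such part between any two phase ends. It visits some state at infinitely many phase ends. If it reset infinitely often each counter that it increments infinitely often, then two of these visits, late enough and far enough apart, would enclose a safe loop. So the path is a suffix of a bad allowed run.

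Thus A forces every profile in $S_\Aa$. If one of them is not accepting, he wins with bound $\infty$ by forcing it from the start of the game. \qed

\end{document}
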